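\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\cH{\mathcal H}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cN{\mathcal N}
\def\eps{\varepsilon}
\def\ee{\mathbf e}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\title[Very weak solutions without decay or positivity]{Schr\"odinger type equations with singular coefficients: very weak solutions without decay or positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy problem for Schr\"odinger type operators whose distributional coefficients are regularised by convolution. Arias Junior, Ascanelli, Cappiello and Garetto proved that an $H^\infty$ very weak solution exists when the leading coefficient lies between two positive constants and the first order coefficients decay quadratically. We remove both assumptions. The leading coefficient may be any non-zero real bounded distribution in time, and the lower order coefficients may be any bounded distributions in time and space. We determine exactly which space mollifiers and scales produce such solutions, and we discuss uniqueness and consistency. The proof rests on a global well-posedness theorem in a space of entire functions.
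\end{abstract}

\maketitle

\section{Introduction}

The solvability of a Schr\"odinger equation with complex lower order terms depends on the regularity of the coefficients and also on their behaviour at infinity. Consider the problem
\begin{equation}\label{CP}
\begin{cases}
Su(t,x)=f(t,x), & t\in[0,T],\ x\in\R^n,\\
u(0,x)=g(x), & x\in\R^n,
\end{cases}
\end{equation}
where $n\ge1$, $D=-i\partial$, $a$ is real and
\begin{equation}\label{S}
S=D_t-a(t)\triangle_x+\sum_{j=1}^nc_j(t,x)D_{x_j}+c_0(t,x).
\end{equation}
Suppose first that the coefficients are continuous in $t$ with values in $\cB^\infty(\R^n)$, the space of smooth functions with bounded derivatives of every order. The following facts are classical.
\begin{itemize}
\item For $a=1$ and time independent coefficients, well-posedness in $H^\infty=\bigcap_mH^m$ forces the integrals of $(\Im c_1,\dots,\Im c_n)$ along segments to grow at most logarithmically with the length \cite{I}. There is an analogous necessary condition in Gevrey classes \cite{D}.
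\item For $a=1$ and $|\Im c_j|\le C\langle x\rangle^{-\sigma}$, $j\geq1$, the problem is well posed in $H^m$ if $\sigma>1$ and in $H^\infty$ if $\sigma=1$. If $0<\sigma<1$ and the coefficients are Gevrey, it is well posed in suitable Gevrey classes \cite{KB}.
\item When $a$ vanishes, Levi conditions on the first order terms are needed as well \cite{CR}.
\end{itemize}

For distributional coefficients the products in $Su$ need not make sense. One then regularises the equation and studies the resulting net of solutions. H\"ormann \cite{H} did this for Schr\"odinger equations with real coefficients in Colombeau algebras, and the same idea underlies the very weak solutions of Garetto and Ruzhansky \cite{GR}.

The work closest to ours is that of Arias Junior, Ascanelli, Cappiello and Garetto \cite{AACG}. Let $H^{-\infty,i}$ be the space of tempered distributions whose Fourier transform has polynomially bounded derivatives up to order $i$. Their main theorem states that \eqref{CP} has an $H^\infty$ very weak solution if
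\begin{equation}\label{old}
\begin{gathered}
0<C_a\le a(t)\le\tilde C_a,\qquad c_j=a_j(t)b_j(x),\quad a_j\in\mathcal E'(\R),\\
b_1,\dots,b_n\in H^{-\infty,2},\qquad b_0\in H^{-\infty,0},\\
f\in C([0,T];H^{-\infty,n+1}),\qquad g\in H^{-\infty,n+1}.
\end{gathered}
\end{equation}
Under these hypotheses the mollified first order coefficients decay like $\langle x\rangle^{-2}$, so the method of \cite{KB} applies. In \cite{AACG2} the same authors treat $a=1$ and tempered coefficients. There the regularisation is changed: the mollified coefficients are multiplied by a rapidly decreasing cut-off, which restores the decay required in \cite{KB}.

Our aim is to show that the existence theorem of \cite{AACG} needs neither decay nor positivity, and that no cut-off has to be introduced. The coefficient $a$ may change sign, vanish on intervals, or be a derivative of the Dirac mass $\delta_0$. The $c_j$ may be, for instance, arbitrary complex periodic distributions.

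The regularised problems are now in general ill posed in $H^\infty$, so we solve them in a space of entire functions. The Cauchy--Kovalevskaya theorem is not enough for this purpose, because the lifespan it gives shrinks to zero with the regularisation parameter. We use the Laplacian to prove that the radius of analyticity decreases at a speed governed only by the size of $\Im c_j$ on the \emph{real} space. This gives a solution on all of $[0,T]$.

Section \ref{sec:main} contains the definitions and the statements. The regularised problem is constructed in Section \ref{sec:reg}, and the pseudodifferential tools are collected in Section \ref{sec:pdo}. We solve the regularised problem in Section \ref{sec:solve} and prove the main results in Section \ref{sec:proof}. Section \ref{sec:uniq} deals with uniqueness and consistency.

\section{Main result}\label{sec:main}

We first recall the terminology of \cite{AACG}. A \emph{mollifier} is a function $\mu\in\mathscr S(\R^d)$ with $\int\mu=1$, and $\mu_\omega=\omega^{-d}\mu(\cdot/\omega)$. A \emph{positive scale} is a bounded function $\omega=\omega(\eps)$ which tends to $0$ with $\eps$ and satisfies $\omega(\eps)\ge c\eps^q$ for some $c,q>0$. All statements about nets refer to sufficiently small $\eps>0$.

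A net $(v_\eps)_\eps$ in $C([0,T];H^\infty)$ is \emph{$H^\infty$-moderate} if for each $m$ there is $N$ such that $\sup_t\|v_\eps(t)\|_{H^m}=O(\eps^{-N})$. It is \emph{$H^\infty$-negligible} if these norms are $O(\eps^q)$ for every $q$. The corresponding notions for $\cB^\infty$ are defined in the same way. As in \cite{AACG}, a \emph{regularisation} of a distribution is obtained by convolving it with a mollifier at a positive scale. Different coefficients and data may be given different mollifiers and scales.

\begin{Def}
An $H^\infty$-moderate net $(u_\eps)_\eps$ is an \emph{$H^\infty$ very weak solution} of \eqref{CP} if there are $\cB^\infty$-moderate regularisations $a_\eps,c_{j,\eps}$ of the coefficients and $H^\infty$-moderate regularisations $f_\eps,g_\eps$ of the data such that
\begin{equation}\label{RCP}
S_\eps u_\eps=f_\eps\ \text{ on }[0,T]\times\R^n,\qquad u_\eps(0)=g_\eps,
\end{equation}
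where $S_\eps$ is the operator \eqref{S} with coefficients $a_\eps,c_{j,\eps}$.
\end{Def}

Let $\cB'(\R^d)$ be the space of \emph{bounded distributions}, that is, of finite sums of derivatives of $L^\infty$ functions, and let $H^{-\infty}=\bigcup_mH^m$. Our only hypothesis on the lower order terms and the data is
\begin{equation}\label{hyp}
c_0,\dots,c_n\in\cB'(\R^{1+n}),\qquad f\in H^{-\infty}(\R^{1+n}),\qquad g\in H^{-\infty}(\R^n).
\end{equation}
These are the natural spaces for the definition above: a tempered distribution has all its mollifications in $\cB^\infty$, respectively in $H^\infty$, exactly when it belongs to $\cB'$, respectively to $H^{-\infty}$ \cite[Ch.~VI, \S8]{Sch}.

\begin{Th}\label{main}
Let $a\in\cB'(\R)$ be real. The following are equivalent:
\begin{itemize}
\item[(i)] $a$ is not the zero distribution;
\item[(ii)] for all $c_j,f,g$ as in \eqref{hyp}, the problem \eqref{CP} has an $H^\infty$ very weak solution.
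\end{itemize}
\end{Th}

Since $\mathcal E'\subset H^{-\infty,i}\subset H^{-\infty}\subset\cB'$, the hypotheses \eqref{old} are a special case, once $a$ is extended to a bounded function on $\R$ and $f$ is extended by zero.

We can also say exactly how to regularise. Let $\varphi(t)=\pi^{-1/2}e^{-t^2}$. For a mollifier $\mu$ on $\R^n$ and a positive scale $\omega$, set
\begin{equation}\label{reg}
a_\eps=a*\varphi_\omega,\quad c_{j,\eps}=c_j*(\varphi_\omega\otimes\mu_\omega),\quad f_\eps=f*(\varphi_\omega\otimes\mu_\omega),\quad g_\eps=g*\mu_\omega,
\end{equation}
and
\[
W(r)=\sup_{\zeta\in\R^n}e^{r|\zeta|}|\widehat\mu(\zeta)|\in[1,\infty],\qquad r\ge0 .
\]

\begin{Th}\label{sharp}
For the regularisations \eqref{reg} the following are equivalent:
\begin{itemize}
\item[(i)] for every real non-zero $a\in\cB'(\R)$ and all $c_j,f,g$ as in \eqref{hyp}, the problems \eqref{RCP} have solutions which form an $H^\infty$-moderate net;
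\item[(ii)] the same holds whenever $a=1$, $f=0$, $g\in H^\infty$ and each $c_j$ is a product $a_j(t)b_j(x)$ of bounded distributions;
\item[(iii)] for every $N\in\N$,
\begin{equation}\label{A}
W\big(\omega(\eps)^{-N}\big)=O\big(\log(1/\eps)\big)\qquad\text{as }\eps\to0 .
\end{equation}
\end{itemize}
\end{Th}

\begin{Ex}\label{ex}
Fix $c_*>0$ such that $|\widehat\mu(\zeta)|\ge1/2$ for $|\zeta|\le c_*$. Then $W(r)\ge\frac12e^{c_*r}$, so for every mollifier \eqref{A} implies
\begin{equation}\label{loglog}
\omega(\eps)^{-N}=O\big(\log\log(1/\eps)\big)\qquad\text{for every }N .
\end{equation}
For the Gaussian $\mu=\pi^{-n/2}e^{-|x|^2}$ we have $W(r)=e^{r^2}$, and \eqref{A} is equivalent to \eqref{loglog}. The same is true when $\widehat\mu$ has compact support. In these cases one may take $\omega=1/\log\log\log(1/\eps)$, or the scale with four logarithms used in \cite{AACG}. In general, $\mu$ admits a scale satisfying \eqref{A} if and only if $W$ is finite: let $1/\omega(\eps)$ be the largest integer $j$ with $W(j^j)\le\log(1/\eps)$.
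\end{Ex}

\begin{Rem}
Under \eqref{old} the space mollifier is arbitrary, and the solution is unique up to $H^\infty$-negligible nets \cite{AACG}. Theorem \ref{sharp} and Proposition \ref{uniq} show that neither property holds in the generality of \eqref{hyp}, and they identify what remains true.
\end{Rem}

The method also extends the existence statement of \cite{AACG2} to arbitrary non-zero leading coefficients.

\begin{Cor}\label{cor}
Let $a\in\cB'(\R)$ be real and non-zero, let $c_j,f\in\mathscr S'(\R^{1+n})$ and $g\in\mathscr S'(\R^n)$. Let $\mu$ be the Gaussian, let $\omega$ satisfy \eqref{loglog}, and multiply $c_{j,\eps},f_\eps,g_\eps$ in \eqref{reg} by $e^{-\omega^2|x|^2}$. Then \eqref{RCP} has a unique solution $u_\eps\in C([0,T];\mathscr S(\R^n))$, and $(x^\alpha u_\eps)_\eps$ is $H^\infty$-moderate for every $\alpha$.
\end{Cor}

The central step of the proofs is Theorem \ref{entire}, a quantitative well-posedness result for operators with entire coefficients. We begin by checking that the regularisations \eqref{reg} fit its framework.

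\section{Construction of the regularised problem}\label{sec:reg}

We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and for the operator norm on it, and $(\cdot,\cdot)$ for the scalar product. For $r\ge0$ let $\cH^r$ be the Hilbert space with norm $\|u\|_r=\|e^{r|D|}u\|$, and let $\cH=\bigcap_r\cH^r$. Let $\cA$ be the space of entire functions $c$ on $\C^n$ such that
\[
|c|_r=\sup_{|\Im z|\le r}|c(z)|<\infty\qquad\text{for every }r\ge0.
\]
Both $\cH$ and $\cA$ are Fr\'echet spaces, and $\cH^1\subset H^\infty$ continuously. In this section $a\ne0$, $W$ is finite and $\omega\le1/2$. We denote by $N_0$ a large integer which depends on the coefficients, the data and $\mu$.

\subsection{Regularisation of $a(t)$}
The function $a_\eps$ is real on $\R$ and entire, and $|a_\eps|+|a_\eps'|\le\omega^{-N_0}$ on $\R$. The next lemma takes the place of a positive lower bound.

\begin{Lemma}\label{cartan}
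There is $C_1>0$ such that, for all small $\eps$ and all $\eta\in(0,1/2]$,
\[
\big|\{t\in[0,T]:\ |a_\eps(t)|<\eta^{C_1/\omega^2}\}\big|\le\eta .
\]
\end{Lemma}

\begin{proof}
We use the minimum modulus theorem \cite[Ch.~I, Theorem 11]{L}. It states that if $F$ is holomorphic for $|z|\le2eR$, $F(0)=1$ and $0<\lambda\le3e/2$, then
\[
\log|F(z)|\ge-\Big(2+\log\frac{3e}{2\lambda}\Big)\log\max_{|\zeta|\le2eR}|F(\zeta)|
\]
for $|z|\le R$, outside a union of discs whose radii add up to at most $4\lambda R$.

Since $a_\eps\to a\ne0$ in $\mathcal D'(\R)$, there are $c>0$ and points $t_\eps$ in a fixed compact set such that $|a_\eps(t_\eps)|\ge c$. Fix $R\ge1$ with $[0,T]\subset[t_\eps-R,t_\eps+R]$. From $\|\varphi^{(l)}(\cdot+is)\|_{L^1}\le C_le^{2s^2}$ we get $|a_\eps(z)|\le e^{C/\omega^2}$ for $|\Im z|\le2eR$. Now take $F=a_\eps(t_\eps+\cdot)/a_\eps(t_\eps)$ and $\lambda=\eta/(8R)$.
\end{proof}

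\subsection{Regularisation of $c_j(t,x)$, $j=0,\dots,n$}
Let $s\ge0$. All derivatives of $\widehat\mu$ are bounded. Interpolation between the $C^0$ and $C^{2|\alpha|}$ norms on the unit ball centred at $\zeta$ therefore gives
\[
|\partial^\alpha\widehat\mu(\zeta)|\le C_\alpha W(2s+2)^{1/2}e^{-(s+1)(|\zeta|-1)} .
\]
We apply the elementary inequality
\begin{equation}\label{L1}
\|\mathcal F^{-1}m\|_{L^1}\le C\sum_{|\alpha|\le n+1}\|\partial^\alpha m\|_{L^1}
\end{equation}
to $m=\zeta^\gamma e^{-y\cdot\zeta}\widehat\mu$ and obtain $\|\partial^\gamma\mu(\cdot+iy)\|_{L^1}\le C_\gamma e^{2s}W(2s+2)$ for $|y|\le s$. Write $c_j$ as a finite sum of derivatives of bounded functions and move the derivatives onto the mollifier. This gives $c_{j,\eps}\in C^1([0,T];\cA)$ and
\begin{equation}\label{cbound}
|\partial_t^lc_{j,\eps}(t)|_r\le\omega^{-N_0}e^{2r/\omega}\,W(2r/\omega+2),\qquad r\ge0,\quad l\le2 .
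\end{equation}

\subsection{Regularisation of the Cauchy data}
We have $e^{r|\xi|}|\widehat\mu(\omega\xi)|\le e^{-|\xi|}W((r+1)/\omega)$. Plancherel's theorem and the Sobolev embedding in $t$ yield $g_\eps\in\cH$, $f_\eps\in C([0,T];\cH)$ and
\begin{equation}\label{dbound}
\|g_\eps\|_r+\sup_t\|f_\eps(t)\|_r\le\omega^{-N_0}W\big((r+1)/\omega\big),\qquad r\ge0 .
\end{equation}
If $f\in C([0,T];H^{-m})$, the same bound holds when $f$ is regularised in $x$ only, as is done in \cite{AACG}.

\section{Pseudodifferential operators}\label{sec:pdo}

In this section and the next, $C$, $C_0$ and the exponents $\kappa_i$ depend only on $n$. In particular they do not depend on the large parameter $h\ge1$, which we use as in \cite{KB,AACG}.

For $0<\sigma\le1/2$ let $\Sigma_\sigma$ be the space of bounded holomorphic functions on
\[
\Omega_\sigma=\{(x,\xi)\in\C^{2n}:\ |\Im x|<\sigma,\ |\Im\xi|<\sigma h\},
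\]
with the supremum norm $[\,\cdot\,]_\sigma$. We identify a symbol $p$ with the operator $p(x,D)$, and we denote by $p\#q$ the symbol of $p(x,D)q(x,D)$.

\begin{Lemma}\label{calc}
We have $\|p(x,D)\|\le C_0[p]_{1/8}$. Moreover, for $0<d<\sigma\le1/2$,
\[
[p\#q-pq]_{\sigma-d}\le C_0h^{-1}d^{-\kappa_0}[p]_\sigma[q]_\sigma .
\]
\end{Lemma}

\begin{proof}
By the Calder\'on--Vaillancourt theorem, $\|p(x,D)\|$ is controlled by the suprema of finitely many derivatives of $p$ on $\R^{2n}$. Cauchy's inequalities give the first claim. For the second we use the composition formula (see \cite{K})
\[
p\#q-pq=\sum_{j=1}^n\int_0^1\mathrm{Os}\text{-}\!\!\iint e^{-iy\cdot\eta}\,\partial_{\xi_j}p(x,\xi+\tau\eta)\,D_{x_j}q(x+y,\xi)\,\frac{dy\,d\eta}{(2\pi)^n}\,d\tau .
\]
After $2n$ integrations by parts in $y$ and in $\eta$ the integral converges absolutely. Since $y$ and $\eta$ are real, it defines a holomorphic function on $\Omega_{\sigma-d}$. On this set each derivative in $x$ costs $C/d$, and each derivative in $\xi$ costs $C/(hd)$. At least one derivative in $\xi$ is present.
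\end{proof}

Let $\Lambda(\xi)=(h^2+\xi\cdot\xi)^{1/2}$ and $\Lambda=\Lambda(D)$. For $|\Im\xi|<h/2$ we have
\[
\Re(h^2+\xi\cdot\xi)\ge|\xi|^2+h^2/2 .
\]
In this region $\Lambda(\xi)$ is therefore holomorphic, $\Re\Lambda>0$, $|\nabla\Lambda|=|\xi|/|\Lambda|\le1$, and all derivatives of positive order are bounded uniformly in $h$. For an operator $X$ on $\cH$ we put
\[
X_{(s)}=e^{s\Lambda}Xe^{-s\Lambda}.
\]

\begin{Lemma}\label{conj}
Multiplication by $c\in\cA$ is bounded on every $\cH^s$. The operator $c_{(s)}$ has a symbol in $\Sigma_{1/2}$ which depends smoothly on $s\ge0$, and
\[
[c_{(s)}]_{1/2}+[\partial_sc_{(s)}]_{1/2}\le Ce^{Cr}|c|_{r+2},\qquad0\le s\le r .
\]
\end{Lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\R^n)$ with $\sum_{l\in\mathbb Z^n}\chi(\cdot-l)=1$, and let $c^l=\chi(D-l)c$. On functions with Fourier transform in $C_c^\infty$, the operator $e^{s\Lambda}c^le^{-s\Lambda}$ has the symbol $p_l(\cdot,\xi)=e^{s(\Lambda(\xi+D)-\Lambda(\xi))}c^l$. This symbol is holomorphic on $\Omega_{1/2}$, and for real $x,x'$ we have
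\[
p_l(x+ix',\xi)=(m(D)c)(x),\qquad m(\eta)=\chi(\eta-l)\,e^{s(\Lambda(\xi+\eta)-\Lambda(\xi))-x'\cdot\eta}.
\]
A shift of contour in the convolution gives $m(D)c=m_y(D)\,c(\cdot+iy)$ for every $y\in\R^n$, where $m_y(\eta)=e^{y\cdot\eta}m(\eta)$.

Choose $y=-(r+2)l/|l|$, or $y=0$ if $l=0$. Since $|\Lambda(\xi+\eta)-\Lambda(\xi)|\le|\eta|$ and $|x'|<1/2$, the derivatives of $m_y$ of order at most $n+1$ are bounded by $Ce^{Cr}e^{-|l|}$. By \eqref{L1},
\[
[p_l]_{1/2}\le Ce^{Cr}e^{-|l|}|c|_{r+2}.
\]
Derivatives in $s$ add only powers of $\langle l\rangle$ to this bound. Summing over $l$ gives the symbol of $c_{(s)}$ and its estimate. Boundedness on $\cH^s$ follows from Lemma \ref{calc} and density.
\end{proof}

\section{Solving the regularised problem}\label{sec:solve}

We drop $\eps$ and consider any operator \eqref{S} with
\begin{equation}\label{H}
a\in C^1([0,T];\R),\qquad c_0,\dots,c_n\in C^1([0,T];\cA).
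\end{equation}
Let
\[
\beta(t)=\sup_{x\in\R^n}\Big(\sum_{j=1}^n|\Im c_j(t,x)|^2\Big)^{1/2}.
\]
Fix $r>0$, $\delta\in(0,1]$ and a number
\begin{equation}\label{M}
M\ge2+T+e^r+\sup_{t\in[0,T]}\Big(|a|+|a'|+\sum_{j=0}^n\big(|c_j|_{r+2}+|\partial_tc_j|_{r+2}\big)\Big),
\end{equation}
and put $L=M/\delta$. We must distinguish bounds by $M^C$, which do not involve $\delta$, from bounds by $L^C$.

For the existence proof we include a truncation parameter $\nu\in[0,1]$. Set
\[
m_j(\xi)=\frac{\xi_j}{\Lambda(\xi)(1+\nu\Lambda(\xi))},\qquad V=\sum_{j=1}^nc_j\,m_j(D),\qquad H=a|D|^2+V\Lambda+c_0 .
\]
Thus $S=D_t+H$ when $\nu=0$. All estimates below are uniform in $\nu$ and $t$. Let
\[
\cN(X)=\sup_{0\le s\le r}[X_{(s)}]_{1/4}.
\]
Since $[m_j]_{1/2}\le1$ and $[\Lambda,V]_{(s)}=\partial_sV_{(s)}$, Lemmas \ref{calc} and \ref{conj} give
\begin{equation}\label{NV}
\cN(V)+\cN(\partial_tV)+\cN([\Lambda,V])+\cN(V^2)+\cN(c_0)\le M^C .
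\end{equation}

\subsection{The change of variable}
The idea of measuring analyticity by the exponential of the square root of an elliptic operator is classical, see \cite{BdM,FT}. We use an approximate square root $P$ of $H/a+h^2$, damped near the zeros of $a$:
\[
q=\frac{a}{2(a^2+\delta^2)},\qquad\theta=2aq=\frac{a^2}{a^2+\delta^2},\qquad Q=qV,\qquad P=\Lambda+Q .
\]
Then
\begin{equation}\label{square}
a(P^2-h^2)=a|D|^2+\theta V\Lambda+R,\qquad R=aq[\Lambda,V]+aq^2V^2 .
\end{equation}
As $|q|\le1/\delta$ and $|q'|\le|a'|/\delta^2$, we have
\begin{equation}\label{NQ}
\cN(Q)+\cN(\partial_tQ)+\cN(R)\le L^C .
\end{equation}

We now construct $e^{sP}$. By Lemma \ref{conj}, $Q_{(s)}$ is a $C^1$ function of $(t,s)$ with values in the bounded operators on each $\cH^\sigma$. Hence the linear equation
\[
\partial_sG=GQ_{(s)},\qquad G(t,0)=I
\]
has a solution $G(t,s)$, $s\geq0$, which is invertible and $C^1$ in each of these algebras. The operators
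\[
E(t,s)=G(t,s)e^{s\Lambda}
\]
are automorphisms of $\cH$, and $E^{\pm1}$ are strongly $C^1$ on $\cH$. They satisfy $\partial_sE=EP$ and $\partial_sE^{-1}=-PE^{-1}$. Differentiating $EPE^{-1}$ and $(\partial_tG)G^{-1}$ with respect to $s$, we find
\begin{equation}\label{comm}
EPE^{-1}=P,\qquad(\partial_tE)E^{-1}=\int_0^sE(t,s')\,(\partial_tQ)\,E(t,s')^{-1}ds' .
\end{equation}

The norm of $G$ may be exponentially large in $L$. The next lemma shows that conjugation by $G$ is nevertheless harmless as soon as $h$ is a power of $L$.

\begin{Lemma}\label{gauge}
There is $\kappa_1$ such that, for $h\ge L^{\kappa_1}$, $0\le s\le r$ and $\cN(X)<\infty$,
\[
\|G^{\pm1}\|\le\exp(L^C),\qquad\|EXE^{-1}\|\le3C_0\,\cN(X).
\]
\end{Lemma}

\begin{proof}
Choose a positive integer $\ell$ with $2C_0r\cN(Q)\le\ell\le L^C$. Gronwall's lemma gives $\|G^{\pm1}\|\le e^{\ell/2}$. For any bounded operator $Y$,
\[
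G(s)YG(s)^{-1}=Y+\int_0^sG(s_1)\,[Q_{(s_1)},Y]\,G(s_1)^{-1}ds_1 .
\]
Start from $Y=X_{(s)}$, for which the left-hand side is $EXE^{-1}$, and iterate this identity $\ell$ times. At each commutator apply Lemma \ref{calc} with $d=1/(8\ell)$, so that $\sigma$ decreases from $1/4$ to $1/8$. Each commutator multiplies the norm of the symbol by at most
\[
\lambda=2C_0h^{-1}(8\ell)^{\kappa_0}\cN(Q).
\]
If $\kappa_1$ is large, then $r\lambda\le e^{-1}$. The term with $j<\ell$ commutators contains no factor $G^{\pm1}$ and has norm at most $C_0e^{-j}\cN(X)$. The remainder has norm at most $e^{\ell}C_0e^{-\ell}\cN(X)$. Adding these bounds proves the lemma.
\end{proof}

\subsection{Computing the conjugated operator}
Assume $h\ge L^{\kappa_1}$ and $0\le s\le r$, and write $\widetilde X=EXE^{-1}$. By \eqref{comm},
\[
\widetilde\Lambda=\Lambda+Z,\qquad Z=Q-\widetilde Q .
\]
By \eqref{square}, $H=a(P^2-h^2)+(1-\theta)V\Lambda-R+c_0$. The first term commutes with $E$. Using \eqref{square} once more, we obtain
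\begin{equation}\label{Htilde}
\widetilde H=a|D|^2+\theta V\Lambda+(1-\theta)\widetilde V\Lambda+Y,\qquad Y=(1-\theta)\widetilde VZ+R-\widetilde R+\widetilde c_0 .
\end{equation}
The essential point is that the term $\theta V\Lambda$ is not conjugated. We also have $[\Lambda,\widetilde V]=\widetilde{[\Lambda,V]}-[Z,\widetilde V]$. Lemma \ref{gauge}, together with \eqref{NV}, \eqref{NQ} and \eqref{comm}, therefore gives
\begin{equation}\label{errors}
\|\widetilde V\|\le M^C,\qquad\|Y\|+\|[\Lambda,\widetilde V]\|+\|(\partial_tE)E^{-1}\|\le L^C .
\end{equation}

\begin{Lemma}\label{forms}
For $w\in\cH$,
\begin{align*}
|(\widetilde V\Lambda w,w)|&\le(M^C+h^{-1}L^C)\|\Lambda^{1/2}w\|^2,\\
|\Im(V\Lambda w,w)|&\le(\beta+h^{-1}M^C)\|\Lambda^{1/2}w\|^2+M^C\|w\|^2 .
\end{align*}
\end{Lemma}

\begin{proof}
Suppose that $X$ acts on $\cH$ and that $X$ and $[\Lambda,X]$ are bounded on $L^2$. Since $\Lambda^{-1}X\Lambda=X-\Lambda^{-1}[\Lambda,X]$, interpolation shows that $\|\Lambda^{-1/2}X\Lambda^{1/2}\|\le\|X\|+h^{-1}\|[\Lambda,X]\|$. Thus
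\begin{equation}\label{interp}
|(X\Lambda w,w)|\le\big(\|X\|+h^{-1}\|[\Lambda,X]\|\big)\|\Lambda^{1/2}w\|^2 .
\end{equation}
Taking $X=\widetilde V$ gives the first claim. For the second, write
\begin{gather*}
2i\Im(V\Lambda w,w)=((V-V^*)\Lambda w,w)-([\Lambda,V^*]w,w),\\
V-V^*=2i\sum_{j=1}^n(\Im c_j)\,m_j(D)+\sum_{j=1}^n[\overline{c_j},m_j(D)] .
\end{gather*}
As $\sum m_j^2\le1$ on $\R^n$, the Cauchy--Schwarz inequality gives $\|\sum(\Im c_j)m_j(D)\|\le\beta$. The function $\overline{c_j}$ has the entire extension $\overline{c_j(\bar z)}$, so by Lemma \ref{calc} the last sum has norm at most $h^{-1}M^C$. Finally $\|[\Lambda,V^*]\|=\|[\Lambda,V]\|\le M^C$. It remains to apply \eqref{interp} to $X=V-V^*$.
\end{proof}

\subsection{Energy estimate for the regularised problem}
Let $u\in C^1([0,T];\cH)$ and $F=(D_t+H)u$. Given a $C^1$ function $\rho:[0,T]\to[0,r]$, put $w(t)=E(t,\rho(t))u(t)$. Then
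\[
\partial_tw=\rho'(\Lambda+Q)w+(\partial_tE)E^{-1}w-i\widetilde Hw+iEF .
\]
The operator $a|D|^2$ is symmetric. By \eqref{Htilde}, \eqref{errors} and Lemma \ref{forms}, there is $\kappa_2\ge\kappa_1$ such that
\begin{equation}\label{energy}
\begin{split}
\frac12\frac{d}{dt}\|w\|^2\le{}&\big(\rho'+\beta+(1-\theta)M^{\kappa_2}+h^{-1}L^{\kappa_2}\big)\|\Lambda^{1/2}w\|^2\\
&+(1+|\rho'|)L^{\kappa_2}\|w\|^2+\|EF\|\,\|w\| .
\end{split}
\end{equation}
We make the first bracket vanish by choosing
\[
h=L^{\kappa_2}M^3,\qquad\rho(t)=r-\int_0^t\big(\beta+(1-\theta)M^{\kappa_2}+M^{-3}\big)\,d\tau .
\]
Let $\kappa\ge\kappa_2+2$, and suppose that $\delta$ and a number $r'$ satisfy
\begin{equation}\label{delta}
\int_0^T\frac{\delta^2}{a(t)^2+\delta^2}\,dt\le M^{-\kappa},\qquad0\le r'\le r-\int_0^T\beta\,dt-\frac1M .
\end{equation}
The first integrand is $1-\theta$, and $T\le M$. Hence $r'\le\rho\le r$, so this $\rho$ is admissible, and $|\rho'|\le M^C$. Since $|\xi|\le\Lambda(\xi)\le|\xi|+h$ on $\R^n$, we have
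\[
\|u\|_{r'}\le\|G^{-1}\|\,\|w\|,\qquad\|Ev\|\le\|G\|\,e^{rh}\|v\|_r\quad(v\in\cH).
\]
We apply Gronwall's lemma to \eqref{energy} and fix $\kappa=\kappa(n)$ large enough. The result is
\begin{equation}\label{est}
\sup_{t\in[0,T]}\|u(t)\|_{r'}\le\exp\big((M/\delta)^\kappa\big)\Big(\|u(0)\|_r+\int_0^T\|F(t)\|_r\,dt\Big).
\end{equation}
This estimate leads to the following theorem.

\begin{Th}\label{entire}
Assume \eqref{H}, and let $a(t)\ne0$ for almost every $t\in[0,T]$. For all $f\in C([0,T];\cH)$ and $g\in\cH$, the problem \eqref{CP} has a solution $u\in C^1([0,T];\cH)$, and this is its only solution in $C([0,T];L^2)$. Whenever \eqref{M} and \eqref{delta} hold, $u$ satisfies \eqref{est} with $F=f$.
\end{Th}

\begin{proof}
Fix $r'\ge2$, let $r=r'+\int_0^T\beta\,dt+1$, and choose $M$ as in \eqref{M}. By dominated convergence, \eqref{delta} holds for small $\delta$. This fixes $h$.

For $\nu>0$ the operator $V\Lambda+c_0$ is bounded on every $\cH^s$, and $a(t)|D|^2$ generates a unitary evolution there. Picard iteration gives $u^\nu\in C^1([0,T];\cH)$ with $(D_t+H)u^\nu=f$ and $u^\nu(0)=g$. By \eqref{est} and the equation, the family $u^\nu$ is bounded in $C^1([0,T];\cH^{r'-1})$. Moreover, as $\nu\to0$,
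\[
Su^\nu-f=\nu\sum_{j=1}^nc_jD_{x_j}\Lambda(1+\nu\Lambda)^{-1}u^\nu\longrightarrow0\quad\text{in }C([0,T];L^2).
\]
A weak limit point in the Hilbert space $H^1(0,T;\cH^{r'-1})$ therefore solves \eqref{CP}.

The formal adjoint $S^*$ has the form \eqref{S} and satisfies the same hypotheses, which are also preserved by reversing time. So for $t_0\in(0,T]$ and $\psi\in\cH$ there is $v\in C([0,t_0];\cH^1)$ with $S^*v=0$ and $v(t_0)=\psi$. If $u$ and $Su$ belong to $C([0,T];L^2)$, then $u\in C^1([0,T];H^{-2})$ and
\begin{equation}\label{dual}
(u(t_0),\psi)=(u(0),v(0))+i\int_0^{t_0}(Su,v)\,dt .
\end{equation}
This proves uniqueness. In particular, the solutions constructed for different $r'$ coincide. Hence $u\in C^1([0,T];\cH)$, and \eqref{est} applies with $\nu=0$.
\end{proof}

\begin{Rem}
Since $M$ may be taken arbitrarily large, the solution operator maps $\cH^r$ to $\cH^{r'}$ whenever $0\le r'<r-\int_0^T\beta\,dt$. The operator $D_t-\triangle_x+i\beta(t)D_{x_1}$ shows that the loss $\int_0^T\beta\,dt$ cannot be reduced.
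\end{Rem}

\section{Proof of the main results}\label{sec:proof}

In Theorem \ref{sharp} it is clear that (i) implies (ii). We prove (iii)$\Rightarrow$(i) in Subsection \ref{suff} and (ii)$\Rightarrow$(iii) in Subsection \ref{nec}. In view of Example \ref{ex}, this also gives (i)$\Rightarrow$(ii) in Theorem \ref{main}. The converse is proved in Subsection \ref{zero}.

\subsection{Sufficiency of \eqref{A}}\label{suff}
By Section \ref{sec:reg} and Theorem \ref{entire}, the problem \eqref{RCP} has a unique solution $u_\eps\in C^1([0,T];\cH)$. Let $\beta_\eps$ be the function $\beta$ associated with $S_\eps$. By \eqref{cbound} with $r=0$, there is $N_1$ such that $\int_0^T\beta_\eps\,dt+1\le\omega^{-N_1}$. We claim that for every $N_2$, all small $\eps$ and all $u\in C^1([0,T];\cH)$,
\begin{equation}\label{moderate}
\begin{gathered}
\sup_t\|u(t)\|_{r'}\le\eps^{-1}\Big(\|u(0)\|_r+\int_0^T\|S_\eps u\|_r\,dt\Big),\\
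\text{where }\ 0\le r'\le\omega^{-N_2},\quad r=r'+\omega^{-N_1}.
\end{gathered}
\end{equation}

Let $p=\omega^{-N}$ with $N\ge3$ large. By \eqref{cbound}, the number $M=e^pW(p)$ satisfies \eqref{M}. Take $\eta=M^{-\kappa-1}$ and $\delta=\eta^{1+C_1/\omega^2}$. Lemma \ref{cartan} gives
\[
\int_0^T\frac{\delta^2}{a_\eps^2+\delta^2}\,dt\le\eta+T\eta^2\le M^{-\kappa}.
\]
So \eqref{delta} holds, and $(M/\delta)^\kappa\le M^p$ for small $\eps$. For $\lambda\ge1$ we have $W(p)^\lambda\le\|\widehat\mu\|_\infty^\lambda W(\lambda p)$. Using also $W(p^3)\ge\frac12e^{c_*p^3}$, we get for large $p$
\[
M^{4p}\le e^{4p^2}\|\widehat\mu\|_\infty^{4p}\,W(4p^2)\le W(p^3)^2 .
\]
By \eqref{A} it follows that $M^p\le W(p^3)^{1/2}\le\log(1/\eps)$ for small $\eps$. Now \eqref{est} gives \eqref{moderate}.

Take $r'=1$ in \eqref{moderate}. By \eqref{dbound}, \eqref{A} and \eqref{loglog}, the norms of the data are $O(\log^2(1/\eps))$. Hence $\sup_t\|u_\eps(t)\|_1\le\eps^{-2}$ for small $\eps$, and $(u_\eps)_\eps$ is $H^\infty$-moderate. \qed

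\subsection{Necessity of \eqref{A}}\label{nec}
Assume that \eqref{A} fails for some $N\ge1$. We shall use a potential to carry part of the solution to very high frequencies, and a first order term to amplify that part.

Restricting the supremum in $W$ to $|\zeta|\ge c_*$ changes it by a factor of at most $2\|\widehat\mu\|_\infty$. Hence there are $\eps_k\to0$ and $|\zeta_k|\ge c_*$ such that, with
\[
\omega_k=\omega(\eps_k),\qquad\eta_k=\zeta_k/\omega_k,\qquad X_k=\exp(|\eta_k|\,\omega_k^{-N}),
\]
we have
\begin{equation}\label{fail}
X_k|\widehat\mu(\zeta_k)|\ge\log(1/\eps_k)\ge1,\qquad k\ge1 .
\end{equation}
Passing to a subsequence, we may assume that $\omega_k\le2^{-k}$, $|\eta_k|\ge4+k$, and $\ee\cdot\eta_k\ge|\eta_k|/2$ for a fixed unit vector $\ee$. Every power of $|\eta_k|$, of $\omega_k^{-1}$ and of $2^k$ is then $o(X_k)$.

Let $U$ be the unit ball of $\R^n$. For $z\in[0,1]^{\N}$ we take $a=1$, $f=0$, $\widehat g=1_U$ and
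\[
(c_1,\dots,c_n)=i(-1)^{N+1}\delta_0^{(2N+1)}(t)\,\ee,\qquad c_0=i\sum_{j\ge1}2^{-j}z_je^{i\eta_j\cdot x}.
\]
We show that for some $z$ the problems \eqref{RCP} have no moderate net of solutions.

\smallskip
\emph{Step 1: the regularised problem.} Fix a large $k$, and write $\omega,\eta,X$ for $\omega_k,\eta_k,X_k$. The function $\Phi=(-1)^{N+1}\varphi^{(2N)}$ is even and $\Phi''(0)>0$, so $\Phi$ is strictly increasing on some interval $[0,\tau]$ with $0<\tau\le1$. Put
\[
B(t)=\omega^{-2N-1}\big(\Phi(t/\omega)-\Phi(0)\big),\qquad t_k=\tau\omega,\qquad\gamma_j=2^{-j}\widehat\mu(\omega\eta_j).
\]
The function $B$ is entire, and it is real on both the real and the imaginary axis. For $\eps=\eps_k$, a solution $u\in C([0,T];L^2)$ of \eqref{RCP} satisfies
\[
\partial_t\widehat u(t,\xi)=\big(-i|\xi|^2+B'(t)\,\ee\cdot\xi\big)\widehat u(t,\xi)+\sum_jz_j\gamma_j\,\widehat u(t,\xi-\eta_j).
\]
On every half-space $\{\ee\cdot\xi<R\}$ this is a closed system. Since $B$ increases on $[0,t_k]$, its Duhamel form is there a Volterra equation in $L^2$ with bounded kernel. Hence $\widehat u(t_k,\xi)$ is the sum of the Duhamel series, which we denote by $\mathcal U_k(z,\xi)$. The non-zero terms correspond to sequences $(j_1,\dots,j_d)$ with $\xi-\eta_{j_1}-\dots-\eta_{j_d}\in U$, and for each $\xi$ there are finitely many of them.

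Let $\xi\in U$ and let $l\ge0$ be an integer. Since $\ee\cdot\eta_j>2$ for all $j$, a sequence which contributes at the point $\xi+l\eta$ and contains $k$ at least $l$ times consists of exactly $l$ copies of $k$. Therefore $\mathcal U_k(z,\xi+l\eta)$ is a polynomial in $z_k$ of degree at most $l$, and the coefficient of $z_k^l$ is $u_l(t_k)$, where
\begin{gather*}
u_l'=\big(-i|\xi+l\eta|^2+B'(t)\,\ee\cdot(\xi+l\eta)\big)u_l+\gamma u_{l-1},\qquad\gamma=\gamma_k,\\
u_{-1}=0,\qquad u_0(0)=\widehat\mu(\omega\xi),\qquad u_l(0)=0\quad(l\ge1).
\end{gather*}
This coefficient does not depend on $z$.

\smallskip
\emph{Step 2: a lower bound.} Let $m=\lceil X\rceil$. We claim that for large $k$
\begin{equation}\label{lower}
\max_{0\le l\le m}|u_l(t_k)|\ge X^m\qquad\text{for every }\xi\in U .
\end{equation}
Put $b=\ee\cdot\eta$ and $d_l=|\xi+l\eta|^2-|\xi+(l-1)\eta|^2$. As $|\eta|\ge4$, we have $l|\eta|^2/2\le d_l\le2l|\eta|^2$ for $l\ge1$. Let $\Theta$ be the maximum of $|B'|$ on the complex disc $|t|\le t_k$, so that $\Theta=O(\omega^{-2N-2})$. For large $k$, \eqref{fail} and the definition of $B$ give
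\begin{equation}\label{sizes}
|\gamma|\ge X^{-2},\qquad e^{bB(t_k)}\ge X^8,\qquad\Theta+\Theta^2(1+\log m)\le m,\qquad\sqrt2\,|\gamma|t_k\le1 .
\end{equation}
The functions $v_l=e^{it|\xi+l\eta|^2-B(t)(\ee\cdot\xi+lb)}u_l$ satisfy $v_l'=\gamma e^{id_lt-bB(t)}v_{l-1}$. Define entire functions $y_m,\dots,y_0$ by
\[
y_m=1,\qquad y_{l-1}(t)=\gamma\int_t^{it_k}e^{id_ls-bB(s)}y_l(s)\,ds .
\]
The sum $\sum_{l=0}^mv_ly_l$ has zero derivative, so
\begin{equation}\label{conserved}
\widehat\mu(\omega\xi)\,y_0(0)=\sum_{l=0}^mv_l(t_k)\,y_l(t_k).
\end{equation}

Integration along the imaginary axis gives
\[
y_0(0)=(i\gamma)^m\int_{0<s_1<\dots<s_m<t_k}\ \prod_{l=1}^me^{-d_ls_l-bB(is_l)}\,ds_1\cdots ds_m ,
\]
and the integrand is positive. We keep only the region $s_m<(m|\eta|)^{-2}$, noting that $(m|\eta|)^{-2}<t_k$. There each factor is at least $e^{-3/m}$. Thus
\[
|y_0(0)|\ge e^{-3}\big(|\gamma|\,m^{-3}|\eta|^{-2}\big)^m\ge e^{-3}X^{-6m}.
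\]

To bound $y_l(t_k)$ we integrate along the segment $s=t_k+(i-1)\sigma$, $0\le\sigma\le t_k$. On it,
\[
|e^{id_js-bB(s)}|\le e^{-bB(t_k)}e^{(\sqrt2|\eta|\Theta-j|\eta|^2/2)\sigma}\le e^{-bB(t_k)}e^{\Theta^2/j}.
\]
By \eqref{sizes}, $|y_l(t_k)|\le e^me^{-(m-l)bB(t_k)}$. Since $0\le B(t_k)\le m$, we also have $|v_l(t_k)|\le e^me^{-lbB(t_k)}|u_l(t_k)|$. Now \eqref{conserved} yields
\[
\tfrac12e^{-3}X^{-6m}\le(m+1)e^{2m}X^{-8m}\max_{l\le m}|u_l(t_k)|,
\]
which proves \eqref{lower}.

\smallskip
\emph{Step 3: the choice of $z$.} We rule out cancellation by averaging over $z$. Set
\[
J_k(z)=\frac1{m|U|}\int_U\log^+\frac{X^m}{\max_{l\le m}|\mathcal U_k(z,\xi+l\eta)|}\,d\xi .
\]
Fix $\xi$ and the variables $z_j$ with $j\ne k$. Choose $l$ attaining the maximum in \eqref{lower}, and factor $\mathcal U_k(z,\xi+l\eta)$ as a polynomial in $z_k$. Its leading coefficient has modulus at least $X^m$, it has at most $m$ roots, and $\int_0^1\log^+|s-\zeta|^{-1}ds\le2$ for every $\zeta\in\C$. Consequently $\int J_k\,dz\le2$ for the product Lebesgue measure on $[0,1]^\N$.

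By Fatou's lemma there is $z$ such that $J_k(z)\le3$ for infinitely many $k$. The balls $U+l\eta_k$ are disjoint, so for these $k$ Jensen's inequality gives
\[
\|\mathcal U_k(z,\cdot)\|_{L^2}\ge|U|^{1/2}\big(e^{-3}X_k\big)^{\lceil X_k\rceil}.
\]
By \eqref{fail}, $X_k\ge\|\widehat\mu\|_\infty^{-1}\log(1/\eps_k)$. The right-hand side therefore grows faster than every power of $1/\eps_k$, and (ii) fails. This completes the proof of Theorem \ref{sharp}. \qed

\subsection{The case $a=0$}\label{zero}
Let $\lambda=3/T$ and $K=[1,2)\times[0,1/T]^{n-1}$. Take
\[
S=D_t+i\lambda e^{ix_1}D_{x_1},\qquad f=0,\qquad\widehat g=1_K .
\]
Every regularisation replaces $\lambda$ by a number $\lambda_\eps\to\lambda$, and for small $\eps$ it gives $\widehat g_\eps\ne0$ vanishing outside $K$. With $\ee_1=(1,0,\dots,0)$, a solution $u\in C([0,T];L^2)$ of \eqref{RCP} would satisfy
\[
\partial_t\widehat u(t,\xi)=\lambda_\eps(\xi_1-1)\,\widehat u(t,\xi-\ee_1).
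\]
For $l\in\mathbb Z$ let $I_l(t)$ be the $L^2$ norm of $\widehat u(t)$ on $\{l\le\xi_1<l+1\}$. If $l\le0$, then $I_l(t)\le|\lambda_\eps|(|l|+1)\int_0^tI_{l-1}\,ds$. After $j$ iterations,
\[
I_l(t)\le\binom{|l|+j}{j}(|\lambda_\eps|t)^j\sup_s\|\widehat u(s)\| .
\]
This tends to $0$ as $j\to\infty$ if $|\lambda_\eps|t<1$. Repeating the argument on finitely many time intervals, we find that $\widehat u=0$ for $\xi_1<1$ and all $t\in[0,T]$. Induction on $l\ge0$ now gives
\[
\widehat u(t,\xi+l\ee_1)=(\lambda_\eps t)^l\,\frac{\xi_1(\xi_1+1)\cdots(\xi_1+l-1)}{l!}\,\widehat g_\eps(\xi),\qquad\xi\in K .
\]
The fraction is at least $1$, and $|\lambda_\eps|T>2$ for small $\eps$. Hence $u(T)\notin L^2$, a contradiction. So there is no very weak solution, and Theorem \ref{main} is proved. \qed

\begin{Rem}
The ellipticity of the Laplacian is also essential. Let $n\ge2$ and add $D_{x_1}D_{x_2}$ to the operator above. The same argument applies to $e^{it\xi_1\xi_2}\widehat u$, with $\lambda_\eps t$ replaced by $\lambda_\eps\int_0^te^{is\xi_2}ds$ in the last formula. For $\xi\in K$ and $t=T$ the integral has modulus at least $T/2$, so again no very weak solution exists.
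\end{Rem}

\subsection{Proof of Corollary \ref{cor}}
A tempered distribution is a finite sum of derivatives of polynomially bounded functions. Hence each of the modified regularisations, together with its first two time derivatives, is bounded at $(t,x+iy)$, $t\in[0,T]$, by
\[
\omega^{-N}\langle x\rangle^Ne^{-\omega^2|x|^2}e^{3|y|^2/\omega^2}
\]
for some $N$. Thus \eqref{cbound} still holds with $W(r)=e^{r^2}$. Theorem \ref{entire} gives $u_\eps$, and \eqref{moderate} remains valid. By Plancherel's theorem and \eqref{loglog}, the norms of $x^\alpha f_\eps$ and $x^\alpha g_\eps$ in $\cH^r$, $r=\omega^{-N_2}$, are $O(\eps^{-1})$ for all $\alpha$ and $N_2$.

Suppose that $u\in C^1([0,T];\cH)$, $x_ju(0)\in\cH$ and $x_jS_\eps u\in C([0,T];\cH)$. As $s\to0$, the functions $v_s=(e^{isx_j}-1)u/(is)$ satisfy $v_s(0)\to x_ju(0)$ in $\cH$ and
\[
S_\eps v_s\to x_jS_\eps u-i(2a_\eps D_{x_j}+c_{j,\eps})u\quad\text{in }C([0,T];\cH).
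\]
By Theorem \ref{entire}, their pointwise limit $x_ju$ belongs to $C^1([0,T];\cH)$.

Now $S_\eps(x^\alpha u_\eps)-x^\alpha f_\eps$ is a linear combination of terms $a_\eps D_{x_j}(x^\gamma u_\eps)$, $a_\eps x^\gamma u_\eps$ and $c_{j,\eps}x^\gamma u_\eps$ with $|\gamma|<|\alpha|$. We argue by induction on $|\alpha|$, using \eqref{moderate} and Lemma \ref{conj} with $h=1$. It follows that $x^\alpha u_\eps\in C^1([0,T];\cH)$, and that for every $N_2$ the quantity $\sup_t\|x^\alpha u_\eps(t)\|_{\omega^{-N_2}}$ is bounded by a power of $1/\eps$. \qed

\section{Uniqueness and consistency with the regular theory}\label{sec:uniq}

\subsection{Uniqueness}
Under \eqref{A}, each $u_\eps$ is the only solution of \eqref{RCP} in $C([0,T];L^2)$. We now consider negligible perturbations of the problem.

\begin{Prop}\label{uniq}
Assume \eqref{A}, and let $(u_\eps)_\eps$ be a very weak solution given by Theorem \ref{sharp}. Let $(u'_\eps)_\eps$ be an $H^\infty$-moderate net which solves \eqref{RCP} after a $\cB^\infty$-negligible change of the coefficients and an $H^\infty$-negligible change of the data. Let $\Pi_\eps$ be the Fourier projection onto $|\xi|\le(\log(1/\eps))^\sigma$. If $\sigma<1$, then $\Pi_\eps(u_\eps-u'_\eps)$ is $H^\infty$-negligible. For every $\sigma>1$ this conclusion is false in general.
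\end{Prop}

\begin{proof}
The nets $(u_\eps-u_\eps')(0)$ and $S_\eps(u_\eps-u'_\eps)$ are negligible. The coefficients of $S_\eps^*$ are regularisations of bounded distributions with space mollifier $\overline\mu$, which has the same function $W$. Hence, with a larger $N_1$, the estimate \eqref{moderate} holds for the backward problem for $S_\eps^*$ on $[0,t_0]$, uniformly in $t_0\le T$. If $\psi=\Pi_\eps\psi$, $S_\eps^*v=0$ and $v(t_0)=\psi$, then by \eqref{loglog}
\[
\|v(t)\|\le\eps^{-1}\exp\big(\omega^{-N_1}(\log(1/\eps))^\sigma\big)\|\psi\|\le\eps^{-2}\|\psi\| .
\]
Now \eqref{dual} shows that $\Pi_\eps(u_\eps-u'_\eps)$ is negligible in $L^2$. Because of its Fourier support, it is negligible in every $H^m$.

For $\sigma>1$ take $S=D_t-\triangle_x+iD_{x_1}$ and $f=g=0$, so that $u_\eps=0$. Let $\|\psi_\eps\|=1$, with $\widehat\psi_\eps$ supported in the unit ball centred at $\frac12(\log(1/\eps))^\sigma\ee_1$. The net $u'_\eps=e^{-it|D|^2+(t-T)D_{x_1}}\psi_\eps$ is moderate, solves $Su_\eps'=0$ and has negligible initial data. However, $\|\Pi_\eps u'_\eps(T)\|=1$.
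\end{proof}

\subsection{Consistency with the regular theory}
For smooth decaying coefficients, consistency is treated in \cite[Section 8]{AACG}. Without decay the regular theory is Theorem \ref{entire}, and the very weak solutions recover it.

\begin{Prop}
Let $a\in C^1(\R;\R)$ and $c_j\in C^1(\R;\cA)$ be bounded together with their time derivatives, and let $a\ne0$ almost everywhere in $[0,T]$. Let $f\in C_c(\R;\cH)$ and $g\in\cH$. For every $\mu$ and $\omega$ in \eqref{reg}, the solutions $u_\eps$ of \eqref{RCP} converge in $C([0,T];\cH)$ to the solution $u$ of \eqref{CP}.
\end{Prop}

\begin{proof}
Convolution multiplies the bounds on the coefficients by at most $\|\mu\|_{L^1}$, and $a_\eps\to a$ uniformly. In particular, for small $\eps$ the entire function $a_\eps$ is not zero, and Theorem \ref{entire} applies to $S_\eps$. Given $r'$, we can choose $r$, $M$ and $\delta$ independent of small $\eps$ so that \eqref{M} and \eqref{delta} hold for $S_\eps$. We have $g_\eps\to g$ in $\cH$ and, by Lemma \ref{conj},
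\[
S_\eps(u_\eps-u)=f_\eps-f+(S-S_\eps)u\longrightarrow0\quad\text{in }C([0,T];\cH).
\]
The conclusion follows from \eqref{est}.
\end{proof}

\end{document}
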